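\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Non-real zeros of linear combinations]{Non-real zeros of linear
combinations of $\A$-entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
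Huang and Ng showed that a linear combination, with slowly growing
coefficients, of $\A$-entire functions which have few zeros and are
independent over the functions of growth $o(r^2)$ can be in class $\A$ only
if it has a single term. We derive this from an inequality with no growth
hypothesis, which lowers the threshold $o(r^2)$ to the optimal $O(r)$. We also
prove that at least half of the zeros of such a combination are non-real along
a sequence of radii, and we find the sharp proportion at every scale of growth.
Under a logarithmic integral condition on the zeros, an irreducible sum of
$\A$-entire functions is in $\A$ exactly when the quotients of its terms are of
bounded type in both half-planes. This condition is best possible, and so is
Ostrovskii's condition in Nevanlinna's half-plane problem.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

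The question of when a sum of entire functions with real zeros again has real
zeros goes back, for two terms, to the study of functions with three real
sequences of $a$-points. In 1925, Nevanlinna \cite{Nev} proved that a
meromorphic function of finite order which omits three values in a half-plane
is of bounded type there, that is, a quotient of two bounded holomorphic
functions. In 1955, Edrei \cite{Ed} showed that a meromorphic function with
real zeros, ones and poles has order at most one if one of these three values
is deficient. Ostrovskii \cite{Os} extended both results. For longer sums,
Rossi \cite{Ro} obtained a half-plane version of Borel's theorem, which Huang
and Ng \cite{HN} applied to operators acting on Levin's class $\A$.

We use the standard notation $m(r,g)$, $n(r,g)$, $N(r,g)$, $T(r,g)$ of
Nevanlinna theory \cite{Hay}, with $r\ge1$. Zeros are counted with
multiplicity, and $n(r,Z)$, $N(r,Z)$ are the counting functions of a sequence
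$Z$. We write $\M_k$ for the field of meromorphic functions with
$T(r,g)=o(r^k)$, and $\mathcal E$ for the field of those with $T(r,g)=O(r)$.
(By monotonicity, an exceptional set of finite measure would not change these
fields.)

\begin{definition}
A sequence $\{z_l\}$ without finite limit points is an \emph{$A$-sequence} if
$\sum_{z_l\neq0}|\im(1/z_l)|<\infty$. The class $\A$ of \emph{$\A$-entire
functions} consists of the entire functions, not identically zero, whose zeros
form an $A$-sequence.
\end{definition}

Thus $A$-sequences are those which satisfy the Blaschke condition in the upper
half-plane $\HH$ and in the lower half-plane. The main theorem of \cite{HN}
reads as follows.

\begin{theorem}[Huang--Ng \cite{HN}]\label{thm:HN}
Suppose that $f_1,\dots,f_n\in\A$ are linearly independent over $\M_2$, that
$N(r,1/f_j)=o(r^2)$, and that $a_1,\dots,a_n\in\M_1$ are entire. Then
$\sum a_jf_j\in\A$ precisely when one $a_j$ is in $\A$ and the others vanish
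identically.
\end{theorem}

Let $n\ge2$, let $f_j$ be entire and let $a_j$ be meromorphic in $\C$. We call
\begin{equation}\label{eq:F}
F=a_1f_1+\dots+a_nf_n
\end{equation}
\emph{irreducible} if no non-empty subsum, including $F$ itself, vanishes
identically. For such a sum we put
\[
T(r)=\max_{i,j}T(r,f_i/f_j),\qquad
\Lambda(r)=\sum_{j=1}^n\bigl(T(r,a_j)+N(r,1/f_j)\bigr).
\]
Our first result makes no assumption on the growth of the $f_j$, of their
zeros, or of the coefficients.

\begin{theorem}\label{thm:main}
Let \eqref{eq:F} be irreducible, with $f_1,\dots,f_n\in\A$. Divide the zeros of
$F$ into an $A$-sequence $Z$ and the remaining sequence $Z'$. Then for every
$K>1$,
\begin{equation}\label{eq:main}
T(r)=O\bigl(r+\Lambda(Kr)+N(Kr,Z')\bigr),\qquad r\to\infty .
\end{equation}
\end{theorem}

For example, $Z'$ may be the sequence of non-real zeros of $F$. Taking $Z'$
empty, we obtain Theorem \ref{thm:HN} in its full range.

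\begin{corollary}\label{cor:field}
Let $f_1,\dots,f_n\in\A$, and suppose that either
\begin{enumerate}
\item $\mathcal F=\mathcal E$ and $N(r,1/f_j)=O(r)$ for all $j$, or
\item $\mathcal F=\M_k$ with $k>1$, and $N(r,1/f_j)=o(r^k)$ for all $j$.
\end{enumerate}
Let the $f_j$ be linearly independent over $\mathcal F$, and let
$a_j\in\mathcal F$ be meromorphic functions, not all zero. Then the zeros of
$\sum a_jf_j$ form an $A$-sequence if and only if exactly one $a_j$ is not
identically zero and its zeros form an $A$-sequence.
\end{corollary}

The case $k=2$ already contains Theorem \ref{thm:HN}, with meromorphic
coefficients in $\M_2$ in place of entire coefficients in $\M_1$.

\begin{remark}
The sum $e^{iz}+e^{-iz}$ shows that Corollary \ref{cor:field} fails for every
$\M_k$ with $k\le1$, and that the term $r$ in \eqref{eq:main} is needed. The
sums $e^{z^2}+1$ and $e^{-z^2}\cdot e^{z^2}+1$ show the need for $N(Kr,Z')$ and
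for $T(Kr,a_j)$. Finally, write $\sum_l 2^{-l}/(x_l-z)=f_1/f_2$ in lowest terms,
where $0<x_l\uparrow\infty$. Then $f_1$, $f_2$ and $f_1+f_2$ have only real
zeros, while $T(r)$ may grow arbitrarily fast. So the terms $N(Kr,1/f_j)$ are
needed too.
\end{remark}

\subsection{The proportion of real zeros}
Theorem \ref{thm:HN} shows that a combination with two or more terms has
infinitely many non-real zeros. The next theorem gives the optimal quantitative
form of this statement. Here $\lceil k\rceil$ is the least integer not smaller
than $k$.

\begin{theorem}\label{thm:prop}
Let \eqref{eq:F} be irreducible, let $Z$ be any $A$-sequence of zeros of $F$,
and put
\[
\kappa=\liminf_{r\to\infty}\frac{N(r,Z)}{N(r,1/F)} .
\]
\begin{enumerate}
\item If $k>1$, $T(r)\neq o(r^k)$ and $\Lambda(r)=o(r^k+T(r))$, then
$\kappa\le1/\lceil k\rceil$.
\item If all $f_j\in\A$, $T(r)\ne O(r)$ and $\Lambda(r)=O(r)+o(T(r))$, then
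$\kappa\le1/2$.
\end{enumerate}
Both bounds are attained, for every $n\ge2$ and every $k>1$.
\end{theorem}

Part (1) does not require $f_j\in\A$. In the situation of Theorem \ref{thm:HN}
it says that, if two coefficients are non-zero, then at least half of the zeros
of $F$ are non-real along a sequence of radii. If $T$ has infinite order and
$\Lambda=o(T)$, it gives $\kappa=0$. This is in the spirit of Miles' theorem
\cite{Mi} on entire functions of infinite order with radially distributed zeros.

The closest recent results for sums of several terms are those of Zheng
\cite{Zh} and of Quang and Nhung \cite{QN} on holomorphic curves with radially
distributed fixed or slowly moving targets. They allow general systems of rays
and, in \cite{QN}, hypersurfaces. They assume finite lower order and a deficient
target, and they bound the order of the curve. Theorems \ref{thm:main} and
\ref{thm:prop} concern the real axis only, but they allow infinite lower order
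and give the exact threshold $O(r)$ and the exact proportion of zeros.

\subsection{Terms with many zeros}
When the $f_j$ have many zeros, their sum can be in $\A$, and one would like to
know exactly when this happens. Coefficients in $\A$ can be absorbed into the
$f_j$, so we take $a_j=1$.

\begin{theorem}\label{thm:type}
Let $F=f_1+\dots+f_n$ be irreducible, with $f_1,\dots,f_n\in\A$.
\begin{enumerate}
\item If $F\in\A$, then all $f_i/f_j$ are of bounded type in the half-planes
$\im z>\varepsilon$ and $\im z<-\varepsilon$, for every $\varepsilon>0$.
\item Suppose that
\begin{equation}\label{eq:logint}
\int_1^\infty\frac{\log^+N(r,1/f_j)}{r^2}\,dr<\infty,\qquad j=1,\dots,n.
\end{equation}
Then $F\in\A$ if and only if all $f_i/f_j$ are of bounded type in the upper and
in the lower half-plane.
\end{enumerate}
\end{theorem}

For $n=2$ and real zeros, part (1) is contained in a theorem of Eremenko,
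Kulikov and Sodin \cite{EKS}. In the same case, part (2) with $T(r,f_1/f_2)$ in
place of $N(r,1/f_j)$ is Ostrovskii's theorem \cite{Os}. Whether any growth
condition is needed there was Nevanlinna's half-plane problem. It was settled in
2026 by the counterexamples of He and Zhang \cite{HZ} and of Tang et al.\
\cite{Ta}; see also Eremenko \cite{Er}. We show that counterexamples appear as
soon as the integral diverges.

\begin{theorem}\label{thm:sharp}
Let $\phi\ge1$ be non-decreasing, with
$\int_1^\infty r^{-2}\log\phi(r)\,dr=\infty$. There are entire functions
$f_1,f_2$ such that $f_1f_2(f_1+f_2)$ has only real zeros,
\[
N(r,1/f_1)+N(r,1/f_2)+T(r,f_1/f_2)=O(r\phi(r)),
\]
and $f_1/f_2$ is not of bounded type in $\HH$.
\end{theorem}

The factor $r$ has no effect on the logarithmic integral. Hence neither
\eqref{eq:logint} nor Ostrovskii's condition can be relaxed to a majorant with
divergent integral. Expanding $(f_1+f_2)^{n-1}$ gives examples with any number
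of terms. The construction is that of \cite{HZ,Ta}, and the orbit count comes
from \cite{EKS}. What we add is the bound on the growth, which rests on Theorem
\ref{thm:main}.

\subsection{Zeros of differential polynomials}
Let $P$ be a polynomial with $\deg P\ge2$ and $P(0)=0$, and let $L\neq0$ be a
linear differential operator with constant coefficients. It is shown in
\cite{HN} that $L(f')+P(f)\notin\A$ if $f\in\A$ has finite order at least two
and $N(r,1/f)=o(r)$, and it is asked there whether the last condition is
necessary. Our half-plane lemma shows that it is not.

\begin{corollary}\label{cor:diff}
If $f$ and $L(f')+P(f)$ both belong to $\A$, then $f$ is of exponential type.
\end{corollary}

Exponential type does occur, as the example $f=e^{-z}$, $f''+f'+f^2=e^{-2z}$ of
\cite{HN} shows.

Sect.~\ref{sec:lem} collects the auxiliary results. Theorems \ref{thm:main} and
\ref{thm:prop} and Corollary \ref{cor:field} are proved in Sect.~\ref{sec:main},
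Theorems \ref{thm:type} and \ref{thm:sharp} in Sect.~\ref{sec:type}, and
Corollary \ref{cor:diff} in Sect.~\ref{sec:diff}.

\section{Some Lemmata}\label{sec:lem}

Let \eqref{eq:F} be irreducible. We write
\[
g_j=a_jf_j,\qquad G_j=g_j/g_1,\qquad G=F/g_1=G_1+\dots+G_n ,
\]
so that $G_1=1$. Constants may depend on the given functions. The first main
theorem and Jensen's formula give
\begin{gather}
T(r,G_j)\le T(r)+\Lambda(r)+O(1),\label{eq:TG}\\
N(r,g_j)+N(r,1/g_j)+N(r,F)=O(\Lambda(r)+1),\label{eq:Ng}\\
N(r,1/F)=\frac1{2\pi}\int_0^{2\pi}\log|G(re^{i\theta})|\,d\theta
+O(\Lambda(r)+1)\le nT(r)+O(\Lambda(r)+1).\label{eq:NF}
\end{gather}

The first two lemmata are the classical Wronskian argument of Nevanlinna and
Cartan, adapted to irreducible sums (compare \cite{BM}). Let $\mathcal R_0$ be
the $\C$-algebra generated by all $G_j^{(l)}/G_j$, $l\ge0$, and let $\mathcal R$
be generated by $\mathcal R_0$ and all $G^{(l)}/G$.

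\begin{lemma}\label{lem:wr}
For each $j$ we have $g_j/F=X/Y$ with non-zero $X\in\mathcal R$ and
$Y\in\mathcal R_0$.
\end{lemma}

\begin{proof}
Call $j$ good if the assertion holds for $j$, and bad otherwise. Choose a basis
$(G_j)_{j\in B}$ of the $\C$-span of $G_1,\dots,G_n$. Let $D\not\equiv0$ be the
Wronskian of the basis divided by the product of its members. If
$h=\sum_{j\in B}\gamma_jG_j$ and $\gamma_j\ne0$, let $D_{j,h}$ be formed in the
same way, with $h$ in place of $G_j$. Then
\[
G_j/h=D_{j,h}/(\gamma_jD).
\]
Taking $h=G$, we see that every index occurring in the expansion of $G$ is
good. For $h=G_i$ we have $D,D_{j,h}\in\mathcal R_0\setminus\{0\}$, so the
indices occurring in the expansion of $G_i$ are good if $i$ is good and bad if
$i$ is bad. In the identity
\[
\sum_{i\text{ bad}}G_i=G-\sum_{i\text{ good}}G_i
\]
the two sides therefore lie in the spans of disjoint parts of the basis, and
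both vanish. By irreducibility there are no bad indices.
\end{proof}

We use the lemma on the logarithmic derivative in the form
\begin{equation}\label{eq:lld}
m(r,g^{(l)}/g)\le C\Bigl(1+\log^+T(R,g)+\log R+\log^+\frac1{R-r}\Bigr),
\qquad 1\le r<R,
\end{equation}
where $C=C(g,l)$. This is \cite[Lemma 2.3]{Hay} for $l=1$, and the general case
follows by iteration.

\begin{lemma}\label{lem:prox}
For $1\le r<R$ put
\[
E(r,R)=1+\Lambda(R)+\log^+T(R)+\log R+\log^+\frac1{R-r}.
\]
Then $m(r,g_j/F)\le CE(r,R)$ for all $j$, and
$T(r)\le2N(r,1/F)+CE(r,R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:wr} and the first main theorem,
\[
m(r,g_j/F)\le m(r,X)+m(r,Y)+N(r,Y)+O(1).
\]
The poles of $Y$ have bounded multiplicity and lie among the zeros and poles of
the $g_i$. So the first estimate follows from \eqref{eq:TG}, \eqref{eq:Ng} and
\eqref{eq:lld}. It implies $T(r,g_j/F)\le N(r,1/F)+CE(r,R)$, and the second
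estimate follows because $f_i/f_j=(g_i/F)(F/g_j)(a_j/a_i)$.
\end{proof}

\begin{lemma}\label{lem:sine}
If all $f_j\in\A$, then both
\[
\int_0^{2\pi}\log|G_j(re^{i\theta})|\,d\theta\quad\text{and}\quad
\int_0^{2\pi}\log|G_j(re^{i\theta})|\sin\theta\,d\theta
\]
are $O(r+\Lambda(r))$.
\end{lemma}

\begin{proof}
For the first integral, use Jensen's formula and \eqref{eq:Ng}. In the second,
the coefficients contribute $O(\Lambda(r)+1)$, so it is enough to consider a
function $f\in\A$ in place of $G_j$. Dividing by a monomial, we may assume that
$f(0)=1$. Differentiating the Poisson--Jensen formula at the origin, we get
\[
\frac1\pi\int_0^{2\pi}\log|f(re^{i\theta})|e^{-i\theta}\,d\theta
=f'(0)r+\sum_{|z_l|<r}\Bigl(r-\frac{|z_l|^2}r\Bigr)\frac1{z_l},
\]
where the $z_l$ are the zeros of $f$. The imaginary part of the right-hand side
is $O(r)$.
\end{proof}

The next lemma provides P\'olya peaks whose order may tend to infinity. Peaks of
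this kind were used by Bergweiler and Bock \cite{BB}.

\begin{lemma}\label{lem:peak}
Let $k\ge1$ and $\limsup_{r\to\infty}T(r)/r^k=\tau\in(0,\infty]$. There are
$r_\nu\to\infty$ and $p_\nu\ge k$ such that $T(r_\nu)/r_\nu^k\to\tau$,
$\log p_\nu=o(T(r_\nu))$, and
\begin{equation}\label{eq:peak}
\limsup_{\nu\to\infty}\frac{T(r_\nu e^{\xi/p_\nu})}{T(r_\nu)}\le e^\xi
\qquad\text{for every }\xi\in\R .
\end{equation}
\end{lemma}

\begin{proof}
If $\tau<\infty$, take $p_\nu=k$ and any $r_\nu\to\infty$ along which the upper
limit is attained. Let $\tau=\infty$ and put $\Phi(t)=e^{-kt}T(e^t)$. Choose
$b_\nu>2\nu$ with
\[
\Phi(b_\nu/2)>2^\nu\bigl(\nu+\max_{[0,\nu]}\Phi\bigr),
\]
and let $t_\nu$ maximise $\Phi(t)(b_\nu-t)^\nu$ on $[0,b_\nu]$. Comparison with
$t=b_\nu/2$ gives $\Phi(t_\nu)>\nu$, $t_\nu>\nu$ and
$\Phi(t_\nu)(b_\nu-t_\nu)^\nu\ge1$. Put
\[
r_\nu=e^{t_\nu},\qquad q_\nu=\frac{\nu}{b_\nu-t_\nu},\qquad p_\nu=k+q_\nu .
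\]
Then $q_\nu\le\nu\Phi(t_\nu)^{1/\nu}\le T(r_\nu)^2$. Fix $\xi$, let $\nu>|\xi|$
and put $s=\xi/p_\nu$. Both $|s|$ and $|q_\nu s|$ are at most $|\xi|$, so
maximality gives
\[
T(r_\nu e^s)/T(r_\nu)\le e^{ks}(1-q_\nu s/\nu)^{-\nu}=e^{\xi+o(1)}.\qedhere
\]
\end{proof}

Finally we turn to half-planes. Let $T_\HH(t,g)$, $0<t<1$, be the Nevanlinna
characteristic of $g\bigl(i\frac{1+w}{1-w}\bigr)$ in the unit disc. It is
bounded exactly when $g$ is of bounded type in $\HH$. The functions of bounded
type in a half-plane form a field.

\begin{lemma}\label{lem:half}
Let $g\not\equiv0$ be meromorphic in $\C$, suppose that its zeros and poles form
an $A$-sequence, and let $l\ge1$.
\begin{enumerate}
\item As $t\to1$ outside a set $E$ with $\int_Edt/(1-t)<\infty$,
\[
T_\HH(t,g^{(l)}/g)=O\Bigl(\log^+T_\HH(t,g)+\log\frac1{1-t}\Bigr).
\]
\item If $T_\HH(t,g)=O(\log\frac1{1-t})$, then $g^{(l)}/g$ is of bounded type in
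$\im z>\varepsilon$ for every $\varepsilon>0$.
\item If $\int_1^\infty r^{-2}\log^+T(r,g)\,dr<\infty$, then $g^{(l)}/g$ is of
bounded type in the upper and in the lower half-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The counting function of the poles is bounded, by the Blaschke condition.
The proximity function is estimated by the lemma on the logarithmic derivative
in the disc \cite[Chapter 2]{Hay}, since $d/dz=(2i)^{-1}(1-w)^2\,d/dw$.

(2) In $\HH$ write $g=e^\psi B_1/B_2$, with Blaschke products $B_1,B_2$ and
$\psi$ holomorphic. Then $T_\HH(t,e^\psi)=O(\log\frac1{1-t})$, and the Schwarz
formula gives $\psi=O((1-|w|)^{-2})$. Since $1-|w|^2=4\im z/|z+i|^2$, we have
$\psi=O(|z+i|^4)$ for $\im z>\varepsilon/2$. By Cauchy's estimates, each
derivative of $\psi$, $B_1$ or $B_2$ is $O(|z+i|^4)$ for $\im z>\varepsilon$,
hence of bounded type there. The function $g^{(l)}/g$ is a rational expression
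in $B_1$, $B_2$ and these derivatives.

(3) Put $h_l=g^{(l)}/g$. Under the stated condition, Ostrovskii's form of the
lemma on the logarithmic derivative (\cite{Os}, \cite[Chapter 3, \S3]{GO}) gives
\[
\int_\R\frac{\log^+|h_1(x)|}{1+x^2}\,dx<\infty,\qquad m(r,h_1)=O(r).
\]
The poles of $h_1$ form an $A$-sequence. These three facts imply that
Nevanlinna's half-plane characteristics of $h_1$ are bounded, and this is
equivalent to bounded type (\cite{Nev}; see \cite[\S2.1]{EKS}). Now suppose that
$h_l\not\equiv0$ is of bounded type in both half-planes. Its zeros and poles
then form an $A$-sequence, and it satisfies the integral condition by
\eqref{eq:lld}. So the case $l=1$ applies to $h_l$, and
$h_{l+1}=h_l(h_l'/h_l+h_1)$ is of bounded type in both half-planes.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:prop} and Corollary
\ref{cor:field}}\label{sec:main}

\subsection{Limit functions}
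We pass to limits of rescaled logarithms, a method which goes back to Anderson
and Baernstein \cite{AB}. Let $r_\nu\to\infty$, $p_\nu\ge1$ and $0<b\le\infty$.
Put $V_\nu=T(r_\nu)$ and
\[
z_\nu(\zeta)=r_\nu e^{\zeta/p_\nu},\qquad\zeta=\xi+i\eta .
\]
Assume that for every real $\xi<b$,
\begin{equation}\label{eq:hyp}
r_\nu+\log p_\nu=o(V_\nu),\qquad T(z_\nu(\xi))=O(V_\nu),\qquad
\Lambda(z_\nu(\xi))=o(V_\nu).
\end{equation}
By monotonicity, these estimates are locally uniform in $\xi$. Define
\[
u_{j,\nu}=\frac{\log|G_j\circ z_\nu|}{p_\nu V_\nu},\qquad
v_\nu=\frac{\log|G\circ z_\nu|}{p_\nu V_\nu},
\]
and let $\mu_\nu$ be the measure with mass $1/(p_\nu V_\nu)$ at each zero of
$F\circ z_\nu$. All of these have period $2\pi ip_\nu$. By \eqref{eq:TG},
\begin{equation}\label{eq:L1}
\int_{-\pi p_\nu}^{\pi p_\nu}|u_{j,\nu}(\xi+i\eta)|\,d\eta
\le4\pi\frac{T(z_\nu(\xi))}{V_\nu}+o(1).
\end{equation}
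For any sequence $W$ and $\xi<\xi'$ we also have
\begin{equation}\label{eq:nN}
n(z_\nu(\xi),W)\le\frac{p_\nu}{\xi'-\xi}\,N(z_\nu(\xi'),W).
\end{equation}

\begin{lemma}\label{lem:limit}
Assume \eqref{eq:hyp}. Along a subsequence, the following hold in the region
$\xi<b$.
\begin{enumerate}
\item In $L^1_{\rm loc}$, each $u_{j,\nu}$ tends to a harmonic function $h_j$,
with $h_1=0$, and $v_\nu$ tends to $h=\max_jh_j$. The measures $\mu_\nu$ tend
vaguely to $\mu=\Delta h/(2\pi)$.
\item $\liminf N(r_\nu,1/F)/V_\nu\ge1/2$.
\item Let $Z$ be an $A$-sequence, $\xi_0<b$ and $\varepsilon>0$. The number of
points of $Z$ of the form $z_\nu(\zeta)$ with $\xi\le\xi_0$ and
$\operatorname{dist}(\eta,\pi p_\nu\Z)\ge\varepsilon$ is $o(p_\nu V_\nu)$.
\item If $p_\nu=1$ and all $f_j\in\A$, then for all $j$ and $\xi<b$,
\[
\int_0^{2\pi}h_j(\xi+i\eta)\,d\eta=\int_0^{2\pi}h_j(\xi+i\eta)\sin\eta\,d\eta=0.
\]
\end{enumerate}
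\end{lemma}

\begin{proof}
By \eqref{eq:L1}, the $u_{j,\nu}$ are bounded in $L^1_{\rm loc}$. By
\eqref{eq:Ng} and \eqref{eq:nN}, the total variation of $\Delta u_{j,\nu}$ tends
to zero on compact sets, and so does that of $\Delta v_\nu-2\pi\mu_\nu$. On a
relatively compact disc, $u_{j,\nu}$ is therefore the sum of a logarithmic
potential which tends to zero in $L^1$ and a harmonic function which is bounded
in $L^1$. A normal family argument gives the $h_j$.

For $\xi<\xi'<b$, \eqref{eq:hyp} shows that the error term of Lemma
\ref{lem:prox} satisfies $E(z_\nu(\xi),z_\nu(\xi'))=o(V_\nu)$, locally uniformly
in $\xi$. This proves (2). Together with the inequalities
\[
-\log n\le\max_j\log|G_j|-\log|G|\le\sum_j\log^+|g_j/F|,
\]
it also gives $v_\nu-\max_ju_{j,\nu}\to0$ in $L^1_{\rm loc}$. Hence $v_\nu\to h$.
So $\mu_\nu\to\mu$ as distributions, and thus vaguely, since the $\mu_\nu$ are
positive. This proves (1).

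Each point $z$ counted in (3) has
$|\im(1/z)|\ge2\varepsilon/(\pi p_\nu z_\nu(\xi_0))$, so there are
$O(p_\nu r_\nu)=o(p_\nu V_\nu)$ of them. Finally, (4) follows from Lemma
\ref{lem:sine}, on integrating over an interval of values of $\xi$ and passing
to the limit.
\end{proof}

\subsection{Zeros at a sequence of peaks}

\begin{proposition}\label{prop:peak}
Assume \eqref{eq:peak} and \eqref{eq:hyp} with $b=\infty$, and suppose that
$p_\nu\to p\in[1,\infty]$. Let $Z$ be an $A$-sequence of zeros of $F$. Then,
along a subsequence,
\[
\limsup_{\nu\to\infty}\frac{N(r_\nu,Z)}{N(r_\nu,1/F)}\le\frac1{\lceil p\rceil}.
\]
The upper limit is zero if $p=\infty$, and also if $p=1$ and all $f_j\in\A$.
\end{proposition}

\begin{proof}
If $p<\infty$ we may take $p_\nu=p$, because $T$ and $\Lambda$ are monotone.
Apply Lemma \ref{lem:limit}. The $h_j$ are harmonic in $\C$, and have period
$2\pi ip$ if $p<\infty$. By \eqref{eq:L1} and \eqref{eq:peak},
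\begin{equation}\label{eq:hL1}
\int_{-\pi p}^{\pi p}|h_j(\xi+i\eta)|\,d\eta\le4\pi e^\xi,\qquad\xi\in\R .
\end{equation}
The mean value property shows that $h_j$ and its gradient are $O(e^\xi)$ in
$\C$. So the entire function $e^{-\zeta}\partial h_j/\partial\zeta$ is constant,
and
\[
h_j(\zeta)=\re(c_je^\zeta),\qquad c_j\in\C .
\]
If $p=\infty$, then \eqref{eq:hL1} forces $c_j=0$. If $p$ is finite and not an
integer, periodicity forces $c_j=0$. In these two cases $\mu=0$.

Next we localise $N(r_\nu,Z)$. Let $M>1$. By \eqref{eq:nN}, \eqref{eq:NF} and
\eqref{eq:peak}, the contribution to $N(r_\nu,1/F)$ of the zeros in
$|z|\le z_\nu(-M)$ is
\begin{align*}
N(z_\nu(-M),1/F)+\frac M{p_\nu}\,n(z_\nu(-M),1/F)
&\le(M+1)N(z_\nu(1-M),1/F)\\
&\le\bigl(n(M+1)e^{1-M}+o(1)\bigr)V_\nu .
\end{align*}
A zero $z_\nu(\zeta)$ with $-M<\xi\le0$ contributes $|\xi|/p_\nu$. Let $Q$ be the
rectangle $-M\le\xi\le0$, $|\eta|\le\varepsilon$, where $0<\varepsilon<1$. By
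Lemma \ref{lem:limit}(3),
\begin{equation}\label{eq:loc}
\frac{N(r_\nu,Z)}{V_\nu}\le\int_{Q\cup(Q+i\pi p_\nu)}|\xi|\,d\mu_\nu
+n(M+1)e^{1-M}+o(1).
\end{equation}

Suppose that $p$ is infinite or not an integer. Then $\mu_\nu(Q)\to0$. The
hypotheses are unchanged when $z$ is replaced by $-z$, so along a further
subsequence $\mu_\nu(Q+i\pi p_\nu)\to0$ for all $M$ as well. Letting
$M\to\infty$, we get $N(r_\nu,Z)=o(V_\nu)$, and Lemma \ref{lem:limit}(2)
finishes these cases.

Now let $p$ be an integer. We have $h=e^\xi\sigma(\eta)$, where
$\sigma(\eta)=\max_j\re(c_je^{i\eta})$ is the support function of the convex
hull $\Pi$ of the points $\overline{c_j}$. Thus
$\Delta h=e^\xi(\sigma''+\sigma)$. The $2\pi$-periodic measure $\sigma''+\sigma$
has one atom for each side of $\Pi$, placed at the direction of the outer normal,
with mass equal to the length of the side. (A segment has two sides.) If $\ell$
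is the perimeter of $\Pi$, every atom is at most $\ell/2$, and the total mass in
a period of length $2\pi p$ is $p\ell$. Note that
$\int_{-\infty}^0|\xi|e^\xi\,d\xi=1$. In \eqref{eq:loc} let $\nu\to\infty$, then
$\varepsilon\to0$, then $M\to\infty$. Only the lines $\eta=0$ and $\eta=\pi p$
remain, so
\[
\limsup_{\nu\to\infty}\frac{N(r_\nu,Z)}{V_\nu}\le\frac{\ell}{2\pi}.
\]
On the other hand, vague convergence on the cylinder $\C/2\pi ip\Z$ and Lemma
\ref{lem:limit}(2) give
\[
\liminf_{\nu\to\infty}\frac{N(r_\nu,1/F)}{V_\nu}
\ge\max\Bigl(\frac{p\ell}{2\pi},\frac12\Bigr).
\]
The bound $1/p$ follows. If $p=1$ and all $f_j\in\A$, then the $c_j$ are real by
Lemma \ref{lem:limit}(4). The atoms then lie at $\eta=\pm\pi/2$ modulo $2\pi$, so
$N(r_\nu,Z)=o(V_\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prop}}
In case (1), take $r_\nu$ and $p_\nu$ from Lemma \ref{lem:peak}, and pass to a
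subsequence with $p_\nu\to p\in[k,\infty]$. Since $r_\nu^k=O(V_\nu)$ and $k>1$,
the hypothesis on $\Lambda$ and \eqref{eq:peak} give \eqref{eq:hyp} with
$b=\infty$. Proposition \ref{prop:peak} yields $\kappa\le1/\lceil k\rceil$.

In case (2), use Lemma \ref{lem:peak} with $k=1$ and $\tau=\infty$. Then
$r_\nu=o(V_\nu)$, and \eqref{eq:hyp} holds again. Proposition \ref{prop:peak}
gives $\kappa=0$ if $p=1$, and $\kappa\le1/2$ if $p>1$.

For sharpness, let $d=\lceil k\rceil$ in case (1) and $d=2$ in case (2). Expand
$F=(1+e^{iz^d})^{n-1}$ into $n$ exponentials. Here $\Lambda$ is bounded and
$T(r)\asymp r^d$. The zeros of $F$ are distributed identically on the $2d$ rays
$\arg z\in(\pi/d)\Z$, two of which are real. So $\kappa=1/d$ when $Z$ is the
sequence of real zeros. \qed

\subsection{Proof of Theorem \ref{thm:main}}
If \eqref{eq:main} fails, there are $s_\nu\to\infty$ with
\begin{equation}\label{eq:contra}
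s_\nu+\Lambda(Ks_\nu)+N(Ks_\nu,Z')=o(T(s_\nu)).
\end{equation}
Put $\beta=\frac12\log K$. After passing to a subsequence, we are in one of the
following two cases.

\smallskip
\emph{Case 1: $T(e^\beta s_\nu)=O(T(s_\nu))$.} Apply Lemma \ref{lem:limit} with
$r_\nu=s_\nu$, $p_\nu=1$ and $b=\beta$. The $h_j$ have period $2\pi i$, and they
are bounded as $\xi\to-\infty$, by \eqref{eq:L1} and the mean value property.
Hence $H_j(w)=h_j(\log w)$ extends harmonically to the disc $|w|<e^\beta$. Write
$w=x+iy$. Lemma \ref{lem:limit}(4) gives $H_j(0)=\partial_yH_j(0)=0$. So
$H=\max_jH_j$ satisfies
\[
H\ge H_1=0,\qquad H(iy)=O(y^2)\quad(y\to0).
\]
By \eqref{eq:contra} and \eqref{eq:nN}, the zeros in $Z'$ contribute nothing to
$\mu$. By Lemma \ref{lem:limit}(3), those in $Z$ contribute only on the lines
$\eta\in\pi\Z$. Thus $H$ is harmonic in the upper and lower half-discs. By
Harnack's inequality in a disc tangent to $\R$ at $0$, a positive harmonic
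function in either half-disc is at least $c|y|$ at $iy$ for small $|y|$, with
$c>0$. Therefore $H\equiv0$, and $v_\nu\to0$ in $L^1_{\rm loc}$. Now average the
equality in \eqref{eq:NF} over $r=z_\nu(\xi)$, $0\le\xi\le\beta/2$. Since $N$ is
monotone, we obtain $N(r_\nu,1/F)=o(V_\nu)$. This contradicts Lemma
\ref{lem:limit}(2).

\smallskip
\emph{Case 2: $T(e^\beta s_\nu)/T(s_\nu)\to\infty$.} Choose
$\alpha_\nu\to\infty$ so slowly that, for large $\nu$,
\[
1\le\alpha_\nu\le T(s_\nu),\qquad
T(s_\nu)(2\beta+1)^{\alpha_\nu}<T(e^\beta s_\nu)\beta^{\alpha_\nu}.
\]
Let $t_\nu$ maximise $T(s_\nu e^t)(2\beta-t)^{\alpha_\nu}$ on $[-1,2\beta]$.
Comparison with $t=\beta$ shows that $0<t_\nu<2\beta$. Put
\[
r_\nu=s_\nu e^{t_\nu},\qquad p_\nu=\frac{\alpha_\nu}{2\beta-t_\nu}.
\]
Then $V_\nu\ge T(s_\nu)$, and the same comparison gives
$V_\nu(2\beta-t_\nu)^{\alpha_\nu}\ge\beta^{\alpha_\nu}$. Hence
$\alpha_\nu/(2\beta)\le p_\nu\le V_\nu^2/\beta$. For fixed $\xi$ and large $\nu$,
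the point $t_\nu+\xi/p_\nu$ lies in $[-1,2\beta)$, so
\[
z_\nu(\xi)\le Ks_\nu,\qquad
T(z_\nu(\xi))\le(1-\xi/\alpha_\nu)^{-\alpha_\nu}V_\nu .
\]
In view of \eqref{eq:contra}, Proposition \ref{prop:peak} applies with
$p=\infty$. It gives $N(r_\nu,Z)=o(N(r_\nu,1/F))$ along a subsequence. But
\eqref{eq:contra} and Lemma \ref{lem:limit}(2) also give
$N(r_\nu,Z')=o(N(r_\nu,1/F))$. This is impossible, since $Z$ and $Z'$ together
make up all the zeros of $F$. \qed

\subsection{Proof of Corollary \ref{cor:field}}
Discard the terms with $a_j\equiv0$. If two or more remain, the sum is
irreducible by linear independence. If its zeros formed an $A$-sequence, Theorem
\ref{thm:main} with $K=2$ and $Z'$ empty would give $f_i/f_j\in\mathcal F$ for
the remaining indices, contrary to linear independence. If one term $a_jf_j$
remains, its zeros include those of $a_j$ and are included in those of $a_j$ and
$f_j$ together. \qed

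\section{Proof of Theorems \ref{thm:type} and \ref{thm:sharp}}\label{sec:type}

\subsection{Proof of Theorem \ref{thm:type}(1)}
It suffices to treat the upper half-plane. Since $F\in\A$, the zeros and poles
of $G$ and of each $G_j$ form $A$-sequences. By Lemma \ref{lem:wr}, every $G_j$
is a quotient of elements of $\mathcal R$. So Lemma \ref{lem:half}(1) shows that
$T^*(t)=\max_jT_\HH(t,G_j)$ satisfies
\[
T^*(t)=O\Bigl(\log^+T^*(t)+\log\frac1{1-t}\Bigr),\qquad t\notin E,
\]
where $\int_Edt/(1-t)<\infty$. Hence $T^*(t)=O(\log\frac1{1-t})$ outside $E$. For
$t$ near $1$ the interval $[t,(1+t)/2]$ is not contained in $E$, so by
monotonicity the estimate holds without exception. It then holds for
$T_\HH(t,G)$ too. By Lemma \ref{lem:half}(2), all elements of $\mathcal R$ are
of bounded type in $\im z>\varepsilon$, and so are the quotients
$f_i/f_j=G_i/G_j$. \qed

\subsection{Proof of Theorem \ref{thm:type}(2)}
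If all $f_j/f_1$ are of bounded type in both half-planes, then so is $F/f_1$.
Its zeros then form an $A$-sequence, and $F\in\A$ because $f_1\in\A$.

Conversely, let $F\in\A$. Theorem \ref{thm:main} gives $T(r)=O(r+\Lambda(2r))$.
By \eqref{eq:logint}, Lemma \ref{lem:half}(3) applies to $G$ and to every $G_j$.
Thus all elements of $\mathcal R$ are of bounded type in both half-planes, and
Lemma \ref{lem:wr} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $\lambda$ be the modular function in $\HH$. The images under
$\mathrm{PSL}_2(\Z)$ of the ideal triangle with vertices $0,1,\infty$ form the
Farey tessellation. The function $\lambda$ maps each of these triangles
conformally onto the upper or lower half-plane, and sends its vertices to
$0,1,\infty$ in some order. On the orbit of $i$ it takes only the values $-1$,
$1/2$ and $2$.

\smallskip
\emph{Construction.} Extend $\phi$ by $1$ on $[0,1)$. For $j\in\Z$ let $Q_j$ be
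the integer part of $\phi(|j|/16)^{1/2}$. Then
\begin{equation}\label{eq:Q}
\sum_{j\ge2}j^{-2}\log Q_{j-1}=\infty .
\end{equation}
In each interval $[j,j+1]$ mark the fractions with denominator at most $Q_j$.
Join consecutive marked points by semicircles in $\HH$, and let $\Omega$ be the
region above the resulting curve. Consecutive marked points in $[j,j+1]$ with
denominators $q,q'$ are Farey neighbours with $q+q'>Q_j$. So their semicircle is
an edge of the tessellation, of diameter $1/(qq')\le1/Q_j$. The part of $\Omega$
above $[j,j+1]$ consists of at most $Q_j^2$ triangles.

The region $\Omega$ is a Jordan domain on the sphere. Let $\omega:\HH\to\Omega$
be the conformal map with $\omega(i)=3i$ and $\omega(\infty)=\infty$, extended to
the boundary. Only finitely many triangles of $\Omega$ meet at each marked
point. Therefore $f=\lambda\circ\omega$ is spherically continuous on $\HH\cup\R$,
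with values in $\R\cup\{\infty\}$ on $\R$. By reflection it is meromorphic in
$\C$. Its zeros, ones and poles are the preimages of the marked points. They are
real, and the multiplicity of each is the number of triangles of $\Omega$ at the
corresponding marked point (see also \cite{Er}). Write $f=-f_1/f_2$ with entire
$f_1,f_2$ having no common zeros. Then $f_1f_2(f_1+f_2)$ has only real zeros.

\smallskip
\emph{Growth.} Let $v=\omega(x)$ be a large positive marked point. The function
$2(1-\pi^{-1}\arg(\tau-v))$ is positive and harmonic in $\HH$, and is at least
$1$ for $\re\tau\ge v$. So it majorises the harmonic measure of
$\partial\Omega\cap\{\re\tau\ge v\}$ in $\Omega$. Evaluating at $3i$ and using
conformal invariance, we get
\[
\operatorname{arccot}x\le2\arctan(3/v)\le6/v,
\]
and hence $x\ge v/7$. The same argument applies to negative $v$. For large $r$,
the zeros and poles of $f$ in $|z|\le r$ thus correspond to vertices of triangles
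lying above intervals $[j,j+1]$ with $|j|\le8r$. Their number is at most
\[
3\sum_{|j|\le8r}Q_j^2=O(r\phi(r/2)).
\]
It follows that $N(2r,1/f_1)+N(2r,1/f_2)=O(r\phi(r))$. Theorem \ref{thm:main},
applied to $f_1+f_2$ with $K=2$, gives $T(r,f)=O(r\phi(r))$.

\smallskip
\emph{Unbounded type.} Let $\mathfrak g$ be the Green function of $\Omega$ with
pole $3i$. Below, $c_1,c_2,\dots$ are positive absolute constants. As $\Omega$
contains the half-plane $\im\tau>1$,
\[
\mathfrak g(x+2i)\ge\frac12\log\frac{x^2+9}{x^2+1}\ge\frac{c_1}{1+x^2}.
\]
Let $j\ge2$, $x_0\in[j,j+1)$ and $\delta=1/(2Q_{j-1})$. The rectangle
$|x-x_0|<1$, $\delta<y<2$ lies in $\Omega$, because $Q_j$ is non-decreasing for
$j\ge0$. By the minimum principle, in this rectangle
\[
\mathfrak g(x+iy)\ge\frac{c_2}{j^2}\cos\frac{\pi(x-x_0)}2\,
\sinh\frac{\pi(y-\delta)}2 .
\]
In particular, $\mathfrak g(x_0+iy)\ge c_3y/j^2$ for $1/Q_{j-1}\le y\le1$.

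Every pair $(c,d)$ of coprime integers is the bottom row of a matrix in
$\mathrm{SL}_2(\Z)$ which sends $i$ to a point with real part in $[j,j+1)$ and
imaginary part $1/(c^2+d^2)$. At most four pairs give the same point. Since
coprime pairs have positive density, the sum of $\mathfrak g$ over the points so
obtained with $c^2+d^2\le Q_{j-1}$ is at least
\[
\frac{c_3}{4j^2}\sum_{\substack{\gcd(c,d)=1\\ c^2+d^2\le Q_{j-1}}}\frac1{c^2+d^2}
\ge\frac{c_4\log Q_{j-1}}{j^2}.
\]
By \eqref{eq:Q}, the sum over all $j\ge2$ diverges. By conformal invariance of
the Green function, the zeros of $(f+1)(2f-1)(f-2)$ in $\HH$ violate the Blaschke
condition. Hence $f$ is not of bounded type in $\HH$. \qed

\section{Proof of Corollary \ref{cor:diff}}\label{sec:diff}

Write $P(w)=b_1w+\dots+b_dw^d$ with $b_d\ne0$, and put $F=L(f')+P(f)$ and
$c=b_1+L(f')/f$. If $c\equiv0$, then $f$ solves a non-trivial linear differential
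equation with constant coefficients, and so is of exponential type. Suppose that
$c\not\equiv0$. Differentiating
\[
U:=F/f=c+\sum_{s=2}^db_sf^{s-1},
\]
we find
\[
\Bigl(c\,\frac{U'}U-c'\Bigr)
+\sum_{s=2}^db_s\Bigl(\frac{U'}U-(s-1)\frac{f'}f\Bigr)f^{s-1}=0 .
\]
If all coefficients of this equation in $f$ vanish, then $c'/c=(d-1)f'/f$, so
$f^{d-1}$ is a constant multiple of $c$. In either case $f$ satisfies a
non-trivial algebraic equation whose coefficients $Y_s$ are polynomials in $F'/F$
and the quotients $f^{(l)}/f$. Consequently
\begin{equation}\label{eq:alg}
T_\HH(t,f)=O\Bigl(1+\sum_sT_\HH(t,Y_s)\Bigr).
\end{equation}

We apply Lemma \ref{lem:half}(1) to $f$ and to $F$, noting that $F$ is a
polynomial in $f$ and the $f^{(l)}/f$. As in the proof of Theorem
\ref{thm:type}(1), \eqref{eq:alg} gives $T_\HH(t,f)=O(\log\frac1{1-t})$. This
bound is integrable in $t$. Changing variables, and arguing likewise in the lower
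half-plane, we obtain
\[
\iint_\C\frac{\log^+|f(x+iy)|}{(1+x^2+y^2)^2}\,dx\,dy<\infty .
\]
The sub-mean value inequality now gives $\log^+|f(z)|=O(|z|^2)$. So $f$ and $F$
have finite order, and by Lemma \ref{lem:half}(3) the $Y_s$ are of bounded type
in both half-planes. By \eqref{eq:alg} and its analogue in the lower half-plane,
so is $f$. Krein's theorem \cite[Lecture 16]{Lev} states that an entire function
of bounded type in both half-planes is of exponential type, and this completes
the proof. \qed

\end{document}
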